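\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Ga}{\Gamma}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POmega}{\mathrm{P}\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[Vertex-primitive digraphs]{A short proof of the bound $s\le 2$ for
vertex-primitive digraphs of alternating and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B15, 20B30, 05C25}
\keywords{$s$-arc-transitive digraph, vertex-primitive, alternating group}

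\begin{abstract}
An alternating or symmetric group of degree at least five cannot act on a
digraph both vertex-primitively and $3$-arc-transitively. This theorem is due
to Pan, Wu and Yin and to Chen, Chen, Giudici, Li, Praeger and Xia. We give a
short proof which uses no classification of group factorizations and no
computer calculation. These are replaced by the elementary fact that the two
factors of a factorization cannot both fix a nonzero vector in a nontrivial
irreducible module.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{digraph} $\Ga$ we mean a finite set of vertices together with a
nonempty, irreflexive and antisymmetric relation $\to$. An \emph{$s$-arc} is a
sequence $v_0\to v_1\to\cdots\to v_s$. Given $G\le\Aut\,\Ga$, the digraph is
\emph{$(G,s)$-arc-transitive} if its $s$-arcs form a single $G$-orbit, and
\emph{$G$-vertex-primitive} if $G$ permutes its vertices primitively. In a
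vertex-transitive digraph every vertex has an out-neighbor, so transitivity on
$s$-arcs implies transitivity on all shorter arcs.

Weiss \cite{Weiss} showed that $s\le7$ for $s$-arc-transitive graphs of valency
at least three. For digraphs there is no such bound \cite{Praeger89}, but
vertex-primitive examples are scarce. Apart from directed cycles, the first
ones with $s=2$ were found only in 2017, by Giudici, Li and Xia \cite{GLX17}.
Giudici and Xia \cite{GX} asked the following question and reduced it to almost
simple groups.

\medskip
\noindent\textbf{Question A.} Once directed cycles are excluded, is $s$ bounded
over all vertex-primitive $s$-arc-transitive digraphs?
\medskip

The bound $s\le2$ is now known for several families, including the linear
\cite{GLX19}, symplectic \cite{CGP} and exceptional \cite{CY} groups. Our
purpose is to give a simpler proof of it for alternating and symmetric groups.

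\begin{theorem}\label{main}
Let $G=\A_n$ or $\Sy_n$ with $n\ge5$. If a digraph is $G$-vertex-primitive and
$(G,s)$-arc-transitive, then $s\le2$.
\end{theorem}

Theorem~\ref{main} was stated in the 2018 preprint of Pan, Wu and Yin. Their
published paper \cite{PWY} leaves open certain stabilizers with a normal
subgroup $\A_m^k$, $m\ge8$. Chen, Chen, Giudici, Li, Praeger and Xia
\cite{CCGLPX} settled these and repaired a gap for $k=2$. They also restricted
the stabilizers that can occur when $s=2$, which we do not attempt here. The
combined proof uses the factorizations of alternating and linear groups
\cite{LPS90}, results on homogeneous factorizations of almost simple groups and
wreath products \cite{GLX19}, a theorem of Herzog on numbers of involutions,
and computations in \textsc{Magma}.

We need none of these. We keep the framework of \cite{PWY}, namely the
O'Nan--Scott theorem and the comparison of $p$-parts against a list of Liebeck,
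Praeger and Saxl \cite{LPS00}, so the proof still depends on the classification
of finite simple groups. There are two main changes. First, the factorization
$G_v=G_{uv}G_{vw}$ given by a $2$-arc $u\to v\to w$ is tested on a single
irreducible module. This excludes the imprimitive stabilizers by an elementary
calculation, and it also deals with the other cases left open in \cite{PWY}.
Second, the diagonal, wreath and almost simple stabilizers are treated
together. They lead to a proper subgroup $X$ of a simple group $T$ such that
$|T:X|^3$ divides $|\Aut(T)|$, and then $T$ is alternating, $\M_{12}$ or
$\M_{24}$.

Section~2 collects the quoted results and two lemmas on factorizations.
Section~3 treats parts (a)--(c) of Theorem~\ref{ONS} below. Section~4 treats
parts (d)--(f) and finishes the proof.

\section{Preliminaries}

All groups are finite and all modules are complex. For a prime $p$, let
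$\nu_p(n)$ be the exponent of $p$ in the integer $n$. For a group $X$, put
$\nu_p(X)=\nu_p(|X|)$, and let $\pi(X)$ be the set of primes dividing $|X|$. A
subgroup $X$ of $T$ is \emph{full} if $\pi(X)=\pi(T)$. Orders of simple groups
and of their outer automorphism groups, and facts about the Mathieu groups, are
taken from \cite{Atlas}. We use the following standard facts freely.

\begin{itemize}
\item For $k\ge1$ we have $\nu_p(k!)<k/(p-1)$.
\item If $N\trianglelefteq E$ and $P\le E$, then $|N:P\cap N|$ and
$|E/N:PN/N|$ divide $|E:P|$.
\item Each composition factor of a subgroup of a direct product is a
composition factor of one of its projections.
\item (Scott's lemma \cite[Theorem 4.16]{PS}.) Suppose that a subgroup of a
direct product of nonabelian simple groups projects onto every factor. Then it
is a direct product of simple diagonal subgroups, whose supports partition the
set of factors.
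\end{itemize}

We start from the O'Nan--Scott theorem, see \cite{LPS87}.

\begin{theorem}\label{ONS}
Let $G=\A_n$ or $\Sy_n$ act naturally on a set $\Omega$ of size $n\ge5$, and
let $H\ne\A_n$ be a maximal subgroup of $G$. Then either $H$ is the stabilizer
in $G$ of
\begin{itemize}
\item[(a)] a nonempty proper subset of $\Omega$, or
\item[(b)] a partition of $\Omega$ into $k\ge2$ blocks of size $m\ge2$,
\end{itemize}
or $H$ is primitive on $\Omega$ and one of the following holds, where $T$ is a
nonabelian simple group:
\begin{itemize}
\item[(c)] $H=\AGL_k(p)\cap G$, where $n=p^k$ and $p$ is prime;
\item[(d)] $H=(T^k.(\Out(T)\times\Sy_k))\cap G$ in diagonal action, where
$n=|T|^{k-1}$ and $k\ge2$;
\item[(e)] $H=(\Sy_m\wr\Sy_k)\cap G$ in product action, where $n=m^k$, $m\ge5$
and $k\ge2$;
\item[(f)] $T\trianglelefteq H\le\Aut(T)$.
\end{itemize}
\end{theorem}

We quote two further results on simple groups. The first is
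\cite[Lemma 3.1]{LNTT}; see also \cite[Lemma 3.8]{BY}.

\begin{lemma}\label{out}
If $T$ is a nonabelian simple group and $p\in\pi(T)$, then
$\nu_p(\Out(T))<\nu_p(T)$.
\end{lemma}

The second is the case of simple groups in
\cite[Corollary 5 and Table 10.7]{LPS00}.

\begin{proposition}\label{list}
Let $X$ be a proper full subgroup of a nonabelian simple group $T$. Then one of
the following holds.
\begin{itemize}
\item[(i)] $T=\A_c$ with $c\ge8$, and
$\A_l\trianglelefteq X\le\Sy_l\times\Sy_{c-l}$ with $\max\pi(T)\le l<c$.
\item[(ii)] $(T,X)=(\M_{24},\M_{23})$, $(\M_{12},\M_{11})$ or
$(\M_{12},\PSL_2(11))$.
\item[(iii)] $X$ has a subgroup $S$ of index at most $2$ such that, with $m$
even, $(T,S)$ is one of
\[
\begin{array}{ll}
(\PSp_{2m}(q),\Omega^-_{2m}(q)),\ q\text{ even};&
(\POmega_{2m+1}(q),\Omega^-_{2m}(q)),\ q\text{ odd};\\[2pt]
(\POmega^+_{2m}(q),\Omega_{2m-1}(q)),\ m\ge4;&
(\PSp_4(q),\PSp_2(q^2)),\ m=2.
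\end{array}
\]
\item[(iv)] $T$ appears in Table~$\ref{tab}$, and $X$ embeds in a group $K$
listed beside it.
\end{itemize}
\end{proposition}

\begin{table}[ht]
\[
\begin{array}{llccc|llccc}\hline
T&K&p&\alpha&\beta&T&K&p&\alpha&\beta\\ \hline
\A_6&\A_5&3&2&1&\PSp_6(2)&\Sy_8&3&4&2\\
\PSL_6(2)&2^5{:}\PSL_5(2)&3&4&2&\POmega_8^+(2)&2^6{:}\A_8,\ \A_9&5&2&1\\
\PSU_3(3)&\PSL_2(7)&3&3&2&G_2(3)&\PSL_2(13)&3&6&5\\
\PSU_3(5)&\A_7&5&3&2&{}^2F_4(2)'&\PSL_2(25)&3&3&2\\
\PSU_4(2)&2^4{:}\A_5,\ \Sy_6&3&4&2&\M_{11}&\PSL_2(11)&3&2&1\\
\PSU_4(3)&\PSL_3(4),\ \A_7&3&6&4&\mathrm{HS}&\M_{22}&5&3&2\\
\PSU_5(2)&\PSL_2(11)&3&5&4&\mathrm{McL}&\M_{22}&5&3&2\\
\PSU_6(2)&\M_{22}&3&7&4&\mathrm{Co}_2&\M_{23}&5&3&2\\
\PSp_4(7)&\A_7&7&4&3&\mathrm{Co}_3&\M_{23}&5&3&2\\ \hline
\end{array}
\]
\caption{The groups in Proposition~\ref{list}(iv). To each we have added a
prime $p$, the number $\alpha=\nu_p(\Aut(T))$, and the least value $\beta$ of
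$\nu_p(T)-\nu_p(K)$.}\label{tab}
\end{table}

The next lemma disposes of most of this list. The primes in its proof are
chosen as in \cite{PWY}.

\begin{lemma}\label{prime}
Let $T$ be a nonabelian simple group other than $\A_c$ $(c\ge8)$, $\M_{12}$ and
$\M_{24}$. Then there is a prime $p$ such that $3\nu_p(|T:X|)>\nu_p(\Aut(T))$
for every proper full subgroup $X$ of $T$.
\end{lemma}

\begin{proof}
In case (iv) of Proposition~\ref{list} take $p$ from Table~\ref{tab}, where
$3\beta>\alpha$ throughout.

In case (iii) write $q=\ell^f$ with $\ell$ prime. Then $|\Out(T)|$ divides
$24f$, and it divides $2f$ if $m=2$. By Zsigmondy's theorem
\cite[Theorem IX.8.3]{HB}, there is a prime $p$ modulo which $\ell$ has order
$fm$, unless $q^m=64$, or $m=2$ and $q$ is a Mersenne prime. Such a $p$ exceeds
$fm$, so it is odd and does not divide $|\Out(T)|$. The order formulae give
$\nu_p(T)=2\nu_p(q^m-1)$ and $\nu_p(X)=\nu_p(q^m-1)$. If $q^m=64$, take $p=7$;
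then $\nu_p(\Aut(T))=2$ and $\nu_p(X)=1$. In the Mersenne case take $p=q$; then
$\nu_p(\Aut(T))=4$ and $\nu_p(X)=2$. Thus $\nu_p(\Aut(T))=2\nu_p(|T:X|)>0$ in
every case.

The groups occurring in both (iii) and (iv) are $\PSp_4(3)\cong\PSU_4(2)$,
$\PSp_4(7)$ and $\POmega_8^+(2)$. For each of them the two choices of $p$
agree.
\end{proof}

We turn to factorizations. The following lemma is a form of the classical
criterion that $E=PQ$ if and only if $\langle 1_P^E,1_Q^E\rangle=1$.

\begin{lemma}\label{fixed}
Let $E=PQ$ with $P,Q\le E$, and let $U$ be a nontrivial irreducible $E$-module.
Then at most one of $P$ and $Q$ fixes a nonzero vector of $U$. In particular,
in any $2$-transitive action of $E$, one of $P$ and $Q$ is transitive.
\end{lemma}

\begin{proof}
Let $P$ fix $x\ne0$ and let $Q$ fix $y$. For an $E$-invariant inner product we
have $\langle x^{ab},y\rangle=\langle x,y\rangle$ for all $a\in P$ and
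$b\in Q$. So $y$ is orthogonal to all the vectors $x^e-x$ with $e\in E$. These
span a nonzero submodule, which must be $U$. Hence $y=0$. For the last
statement, apply this to the deleted permutation module, which consists of the
functions with sum zero.
\end{proof}

Let $T$ be $\A_c$ $(c\ge8)$, $\M_{24}$ or $\M_{11}$. The subgroups of $T$ of
index $c$, $24$ or $12$, respectively, form one conjugacy class $\Delta(T)$,
and $T$ acts on $\Delta(T)$ in its usual $2$-transitive action of that degree.
Call a subgroup of $T$ \emph{uneven} if its orbits on $\Delta(T)$ do not all
have the same length. By Proposition~\ref{list},
\begin{equation}\label{eq:uneven}
\text{every proper full subgroup of $\A_c$ $(c\ge8)$ or $\M_{24}$ is uneven,}
\end{equation}
since in part (i) we have $c/2<l<c$ by Bertrand's postulate.

\begin{lemma}\label{uneven}
Let $E=PQ$ have a minimal normal subgroup $N=T_1\times\cdots\times T_k$, where
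each $T_i$ is isomorphic to $\A_c$ $(c\ge8)$, $\M_{24}$ or $\M_{11}$. Then at
most one of $P\cap N$ and $Q\cap N$ has an uneven projection to some $T_i$.
\end{lemma}

\begin{proof}
The group $E$ acts by conjugation on the disjoint union of the sets
$\Delta(T_i)$. Let $U_i$ be the deleted permutation module on $\Delta(T_i)$.
The $U_i$ are nontrivial, irreducible and pairwise nonisomorphic $N$-modules,
and $E$ permutes them transitively. So $U=\bigoplus_iU_i$ is a nontrivial
irreducible $E$-module.

Consider the function sending each point to the length of its
$(P\cap N)$-orbit. It is $P$-invariant, because $P\cap N\trianglelefteq P$.
Subtracting its mean on each $\Delta(T_i)$ gives a vector of $U$ fixed by $P$,
and this vector is nonzero if some projection of $P\cap N$ is uneven. The same
holds for $Q$, so Lemma~\ref{fixed} applies.
\end{proof}

\section{Subgroups $(a)$, $(b)$ and $(c)$}

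From now on we work with a counterexample to Theorem~\ref{main}.

\begin{hypothesis}\label{hyp}
The digraph $\Ga$ is $G$-vertex-primitive and $(G,3)$-arc-transitive, where
$G=\A_n$ or $\Sy_n$ with $n\ge5$. Its common in-valency and out-valency is $d$.
Fix a $3$-arc $t\to u\to v\to w$ and an element $g\in G$ with $(u,v)^g=(v,w)$,
and put
\[
H=G_v,\qquad A=G_{uv},\qquad B=G_{vw}=A^g.
\]
\end{hypothesis}

Then $H$ is maximal and core-free in $G$, so it is described by
Theorem~\ref{ONS}. Reversing all arcs interchanges the roles of $A$ and $B$.
The facts in the next lemma are known \cite{GX,GLX19,PWY}.

\begin{lemma}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] $H=AB$ and $A=G_{tuv}G_{uvw}$. In both factorizations each factor
has index $d$.
\item[(ii)] $d^3$ divides $|H|$.
\item[(iii)] No nontrivial normal subgroup of $H$ is normalized by $g$.
\end{itemize}
\end{lemma}

\begin{proof}
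Each of the groups $H\ge A\ge G_{tuv}$ is transitive on the $d$ out-neighbors
of $v$. Also $|A|=|B|$ and $|G_{tuv}|=|G_{uvw}|$. This gives (i). Part (ii)
holds because $H$ is transitive on the $d^3$ three-arcs starting at $v$. Part
(iii) holds because $\langle H,g\rangle=G$ and $H$ is core-free.
\end{proof}

\begin{lemma}\label{ab}
$H$ does not satisfy part $(a)$ or $(b)$ of Theorem~$\ref{ONS}$.
\end{lemma}

\begin{proof}
Otherwise we may identify the vertices with subsets or with partitions of
$\Omega$. Any two subsets of equal size are interchanged by some permutation.
As $n\ge5$, one of the four cells of their Venn diagram contains two points, so
this permutation can be chosen even. Hence in part (a), and in part (b) with
$k=2$, some element of $G$ interchanges $u$ and $v$. This contradicts
antisymmetry.

So let $v=\{\Delta_1,\dots,\Delta_k\}$ with $k\ge3$ and $|\Delta_i|=m$, and let
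$W=\Sy_m\wr\Sy_k$ be its stabilizer in $\Sy_n$. We work in the permutation
module with orthonormal basis the $2$-subsets $xy=\{x,y\}$ of $\Omega$. For
$i<j$, let $U_{ij}$ be the span of the vectors
\begin{equation}\label{eq:vector}
xy-x'y-xy'+x'y'\qquad(x,x'\in\Delta_i,\ \ y,y'\in\Delta_j).
\end{equation}
This is the tensor product of the deleted permutation modules on $\Delta_i$ and
$\Delta_j$. Thus the $U_{ij}$ are pairwise nonisomorphic irreducible
$\Sy_m^k$-modules, permuted transitively by $W$. So $U=\bigoplus_{i<j}U_{ij}$
is an irreducible $W$-module, of dimension greater than one.

We check that $U$ is irreducible for $H$. If not, then $G=\A_n$, and by
Clifford theory the character of $U$ vanishes on $W\setminus H$. Its value on a
transposition is
\[
(k-1)(m-1)(m-3)+\binom{k-1}{2}(m-1)^2=\frac{(k-1)(m-1)\bigl(k(m-1)-4\bigr)}{2},
\]
so $(m,k)=(2,4)$ and $|H|=192$. But then $H$ is the stabilizer in
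$\AGL_3(2)<\A_8$ of one of the seven parallel classes of lines, and so $H$ is
not maximal in $G$.

Let $z$ be the sum of all $2$-subsets that lie in a block of $u$. Clearly $A$
fixes $z$. Since $u\ne v$, some block $\Lambda$ of $u$ contains points
$x\in\Delta_i$ and $y\in\Delta_j$ with $i<j$. As $|\Lambda|=m$, we can choose
$x'\in\Delta_i\setminus\Lambda$ and $y'\in\Delta_j\setminus\Lambda$. The inner
product of $z$ with the vector \eqref{eq:vector} is then $1$ or $2$. So the
orthogonal projection of $z$ to $U$ is a nonzero vector fixed by $A$. Using $w$
in place of $u$, we get a nonzero vector of $U$ fixed by $B$. As $H=AB$, this
contradicts Lemma~\ref{fixed}.
\end{proof}

\begin{lemma}\label{c}
$H$ does not satisfy part $(c)$ of Theorem~$\ref{ONS}$.
\end{lemma}

\begin{proof}
Suppose it does. Then $H$ contains the derived subgroup $\mathrm{ASL}_k(p)$ of
$\AGL_k(p)$, and $\nu_p(H)=k(k+1)/2$. Let $N$ be the group of translations. If
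$k\ge2$, then $H$ is $2$-transitive on the $1$-dimensional subspaces of $N$. So
by Lemma~\ref{fixed} we may assume that $A$ is irreducible on $N$; for $k=1$
this is automatic. Thus $A\cap N=1$ or $N\le A$.

If $N\le A$, then $N$ is the unique minimal normal subgroup of $A$, as it is
self-centralizing. Hence $N^g$ is the unique minimal normal subgroup of $B$.
Since $N^g\ne N$ by Lemma~\ref{basic}(iii), it follows that $B\cap N=1$. In
either case $p^k$ divides $d$. Lemma~\ref{basic}(ii) now gives
$3k\le k(k+1)/2$, that is, $k\ge5$.

Let $T=\PSL_k(p)$. We claim that no proper subgroup of $T$ has index dividing
$d$. Indeed, $d^3$ divides $|\AGL_k(p)|=p^k(p-1)\gcd(k,p-1)|T|$, which divides
$|T|^2$. So such a subgroup would be full. By Proposition~\ref{list} we would
have $T=\PSL_6(2)$ and $9\mid d$, whereas $\nu_3(\AGL_6(2))=4$. This proves the
claim.

Both indices in the chain $H\ge A\ge G_{uvw}$ equal $d$, and the image of $H$
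in $\PGL_k(p)$ contains $T$. By the claim, so does the image of $A$, and then
so does the image of $G_{uvw}$. Hence $2\nu_p(d)\le\nu_p(H)-\nu_p(T)=k$, which
contradicts $p^k\mid d$.
\end{proof}

\section{Subgroups $(d)$, $(e)$ and $(f)$}

We keep Hypothesis~\ref{hyp}, and suppose that $H$ satisfies part (d), (e) or
(f) of Theorem~\ref{ONS}. Then $H$ has a normal subgroup
$N=T_1\times\cdots\times T_k$ with $T_i\cong T$ nonabelian simple, where
$T=\A_m$ in (e) and $k=1$ in (f). In all three cases $H$ induces $\A_k$ or
$\Sy_k$ on $\{T_1,\dots,T_k\}$, and
\begin{equation}\label{eq:top}
|H/N|\text{ divides }|\Out(T)|^k\,k!,\quad\text{and its odd part divides }
|\Out(T)|\,k!.
\end{equation}
Let $X_i$ and $Y_i$ be the projections of $A\cap N$ and $B\cap N$ to $T_i$.
Since $|N:A\cap N|$ and $|N:B\cap N|$ divide $d$,
\begin{equation}\label{eq:index}
\prod_{i=1}^k|T_i:X_i|\quad\text{and}\quad\prod_{i=1}^k|T_i:Y_i|
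\quad\text{divide }d.
\end{equation}

The first lemma deals with the possibility, pointed out in \cite{CCGLPX}, that
$k=2$ and $H$ normalizes both factors. The idea of counting involutions, which
we use for one group, also comes from that paper.

\begin{lemma}\label{transitive}
One of $A$ and $B$ is transitive on $\{T_1,\dots,T_k\}$.
\end{lemma}

\begin{proof}
Suppose not. Then $k\ge2$, and by Lemma~\ref{fixed} the group induced by $H$ on
the factors is not $2$-transitive. Nor is it $\A_3$, which is not a product of
two proper subgroups. So $k=2$ and $T_1,T_2\trianglelefteq H$. As $H$ is
primitive, $T_1$ is transitive on $\Omega$, which excludes (e). Thus we may
take $\Omega=T$, with $T_1$ and $T_2$ the groups of left and right
multiplications. Each is the centralizer of the other in $\Sy_n$, and
$H\le N.\Out(T)$. For $p\in\pi(T)$, Lemmas~\ref{out} and~\ref{basic}(ii) give
$3\nu_p(d)\le\nu_p(H)<3\nu_p(T)$. Hence $|T|\nmid d$, and by \eqref{eq:index}
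the groups $X_1,X_2,Y_1,Y_2$ are all full.

We show that they are proper. Suppose, say, that $X_1=T_1$. Then
$A\cap T_1\trianglelefteq T_1$. If $A\cap T_1=1$, then $|T|$ divides $d$. So
$T_1\le A$. In the same way, $Y_j=T_j$ implies $T_j\le B$. Now
$T_1^g\trianglelefteq B$, and the simple group $T_1^g$ lies in $N$ because
$|H/N|<|T|$. It therefore projects onto some $T_j$. Then $T_j\le B$, so
$T_j=[T_1^g,T_j]\le T_1^g$, and thus $T_1^g=T_j$. Taking centralizers in
$\Sy_n$, we see that $g$ normalizes $N$, contrary to Lemma~\ref{basic}(iii).

If Lemma~\ref{prime} applies to $T$, then its prime $p$ satisfies
$3\nu_p(d)>2\nu_p(\Aut(T))\ge\nu_p(H)$ by \eqref{eq:index}, which is
impossible. If $T$ is $\A_c$ $(c\ge8)$ or $\M_{24}$, then $X_1$ and $Y_1$ are
uneven by \eqref{eq:uneven}. This contradicts Lemma~\ref{uneven}, applied to
the images of $A$ and $B$ in $H/T_2$. Finally, $\M_{12}$ has order $95040$ and
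has $891$ involutions. So if $T=\M_{12}$, then the map $x\mapsto x^{-1}$ on
$\Omega$ is a product of $47074$ transpositions. It is an even element of
$T^2.(\Out(T)\times\Sy_2)$, and so lies in $H$. But it interchanges $T_1$ and
$T_2$, a contradiction.
\end{proof}

By symmetry we assume from now on that $A$ is transitive on the factors of $N$.
Then $A$ permutes $X_1,\dots,X_k$ transitively by conjugation. The next lemma
follows an argument in \cite{PWY}.

\begin{lemma}\label{proper}
If $X_1$ is a nonabelian simple group, then $A\cap N=X_1\times\cdots\times X_k$,
and this is a minimal normal subgroup of $A$. Moreover, $X_1\ne T_1$.
\end{lemma}

\begin{proof}
Let $X_1$ be nonabelian simple. By Scott's lemma and the transitivity of $A$,
we have $A\cap N\cong X_1^h$ with $h\mid k$. Choose an odd $p\in\pi(T)$ and put
$e=\nu_p(T)$. If $h<k$, then $k\ge2$ and $\nu_p(d)\ge(k-h)e\ge ke/2$. On the
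other hand, \eqref{eq:top} and Lemma~\ref{out} give
\[
\nu_p(H)<ke+(e-1)+\frac k2\le\frac{3ke}{2},
\]
where the last inequality is $(k/2-1)(e-1)\ge0$. This contradicts
Lemma~\ref{basic}(ii). So $h=k$, and the first statement follows.

If $X_1=T_1$, then $N$ is a minimal normal subgroup of $A$, and so $N^g$ is a
minimal normal subgroup of $B$. Since $\nu_p(H/N)<k(e-1)+k=\nu_p(N)$, we have
$N^g\cap N\ne1$. Hence $N^g=N$, contrary to Lemma~\ref{basic}(iii).
\end{proof}

\begin{lemma}\label{def}
$H$ does not satisfy part $(d)$, $(e)$ or $(f)$ of Theorem~$\ref{ONS}$.
\end{lemma}

\begin{proof}
Suppose it does, and keep the notation above. By \eqref{eq:top},
\eqref{eq:index} and Lemma~\ref{basic}(ii), $|T_1:X_1|^{3k}$ divides
$|\Aut(T)|^k\,k!$. As $\nu_p(k!)<k$ for every prime $p$, it follows that
\begin{equation}\label{eq:cube}
|T_1:X_1|^3\text{ divides }|\Aut(T)|.
\end{equation}
So $X_1$ is full by Lemma~\ref{out}, and it is proper by Lemma~\ref{proper}.
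Lemma~\ref{prime} now leaves two cases.

\medskip
\noindent\underline{Case 1: $T=\A_c$ with $c\ge8$, or $T=\M_{24}$.}
Let $r=\max\pi(T)$, so that $r\ge7$ and $\nu_r(T)=1$. Put $\mu=\nu_r(H/N)$. As
$|\Out(T)|\le2$, we have $\mu<k/6$. By Proposition~\ref{list}, each $X_i$ has
exactly one composition factor of order divisible by $r$, namely $S=\A_l$ or
$\M_{23}$. Note that $\pi(S)=\pi(T)$ and $S\not\cong T$. The multiplicity of
$S$ as a composition factor of $A\cap N$ is therefore
\[
\nu_r(A\cap N)\ge k-\nu_r(d)\ge k-\frac{k+\mu}{3}>\mu.
\]
Since $B\cong A$, the multiplicity of $S$ in $B$ also exceeds $\mu$, while its
multiplicity in $B/(B\cap N)$ is at most $\mu$. So $S$ is a composition factor
of $B\cap N$, and hence of some $Y_j$. This $Y_j$ is proper and full. By
\eqref{eq:uneven} both $X_1$ and $Y_j$ are uneven, which contradicts
Lemma~\ref{uneven} for $H=AB$.

\medskip
\noindent\underline{Case 2: $T=\M_{12}$.}
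Here $|T|=2^6\cdot3^3\cdot5\cdot11$ and $|\Out(T)|=2$. The subgroup
$\PSL_2(11)$ has index $144$, so it is excluded by \eqref{eq:cube}. Thus
$X_i\cong\M_{11}$, of order $2^4\cdot3^2\cdot5\cdot11$, and $\nu_3(d)\ge k$ by
\eqref{eq:index}. By Lemma~\ref{proper}, $L=X_1\times\cdots\times X_k$ is a
minimal normal subgroup of $A$. In particular
$\nu_{11}(d)\le\nu_{11}(H/N)<k/10$.

Let $C$ be either $G_{tuv}$ or $G_{uvw}$. Since $|A:C|=d$ and $|H:C|=d^2$,
\[
\nu_{11}(C\cap L)\ge k-\nu_{11}(d)>\frac{9k}{10},\qquad
\nu_3(C)=\nu_3(H)-2\nu_3(d)<3k+\frac k2-2k=\frac{3k}{2}.
\]
If every composition factor of $C\cap L$ of order divisible by $11$ were
$\M_{11}$, then the first inequality would give $\nu_3(C)>9k/5$, against the
second. So the projection of $C\cap L$ to some $X_i$ is a proper subgroup of
order divisible by $11$. The only maximal subgroups of $\M_{11}$ of order
divisible by $11$ are the subgroups $\PSL_2(11)$, of index $12$. Hence this
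projection has orbits of lengths $1$ and $11$ on $\Delta(X_i)$, and is uneven.
As this holds for both choices of $C$, it contradicts Lemma~\ref{uneven} for
$A=G_{tuv}G_{uvw}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
If $s\ge3$, then Hypothesis~\ref{hyp} holds, so $H$ satisfies one of parts
(a)--(f) of Theorem~\ref{ONS}. Lemmas~\ref{ab}, \ref{c} and~\ref{def} exclude
all of them. Therefore $s\le2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY}
C. Bessenrodt, Y. Yang, On $p$-parts of Brauer character degrees and
$p$-regular conjugacy class sizes, arXiv:1804.08241.

\bibitem{CCGLPX}
J. Chen, L. Chen, M. Giudici, J. J. Li, C. E. Praeger, B. Xia, Bounding $s$ for
vertex-primitive $s$-arc-transitive digraphs of alternating and symmetric
groups, arXiv:2111.06579.

\bibitem{CGP}
L. Chen, M. Giudici, C. E. Praeger, Vertex-primitive $s$-arc-transitive
digraphs of symplectic groups, arXiv:2408.12074.

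\bibitem{CY}
L. Chen, F.-G. Yin, Exceptional groups and the $s$-arc-transitivity of
vertex-primitive digraphs, II, arXiv:2607.14603.

\bibitem{Atlas}
J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson,
\emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{GLX17}
M. Giudici, C. H. Li, B. Xia, An infinite family of vertex-primitive
$2$-arc-transitive digraphs, \emph{J. Combin. Theory Ser. B} \textbf{127}
(2017), 1--13.

\bibitem{GLX19}
M. Giudici, C. H. Li, B. Xia, Vertex-primitive $s$-arc-transitive digraphs of
linear groups, \emph{J. Pure Appl. Algebra} \textbf{223} (2019), 5455--5483.

\bibitem{GX}
M. Giudici, B. Xia, Vertex-quasiprimitive $2$-arc-transitive digraphs,
\emph{Ars Math. Contemp.} \textbf{14} (2018), 67--82.

\bibitem{HB}
B. Huppert, N. Blackburn, \emph{Finite Groups II}, Springer, Berlin, 1982.

\bibitem{LNTT}
M. L. Lewis, G. Navarro, P. H. Tiep, H. P. Tong-Viet, $p$-parts of character
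degrees, \emph{J. London Math. Soc. (2)} \textbf{92} (2015), 483--497.

\bibitem{LPS87}
M. W. Liebeck, C. E. Praeger, J. Saxl, A classification of the maximal
subgroups of the finite alternating and symmetric groups, \emph{J. Algebra}
\textbf{111} (1987), 365--383.

\bibitem{LPS90}
M. W. Liebeck, C. E. Praeger, J. Saxl, The maximal factorizations of the finite
simple groups and their automorphism groups, \emph{Mem. Amer. Math. Soc.}
\textbf{86} (1990), no.~432.

\bibitem{LPS00}
M. W. Liebeck, C. E. Praeger, J. Saxl, Transitive subgroups of primitive
permutation groups, \emph{J. Algebra} \textbf{234} (2000), 291--361.

\bibitem{PWY}
J. Pan, C. Wu, F. Yin, Vertex-primitive $s$-arc-transitive digraphs of
alternating and symmetric groups, \emph{J. Algebra} \textbf{544} (2020),
75--91; preprint version arXiv:1810.08909 (2018).

\bibitem{Praeger89}
C. E. Praeger, Highly arc transitive digraphs, \emph{European J. Combin.}
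\textbf{10} (1989), 281--292.

\bibitem{PS}
C. E. Praeger, C. Schneider, \emph{Permutation Groups and Cartesian
Decompositions}, Cambridge University Press, Cambridge, 2018.

\bibitem{Weiss}
R. Weiss, The nonexistence of $8$-transitive graphs, \emph{Combinatorica}
\textbf{1} (1981), 309--311.

\end{thebibliography}
\end{document}
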